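\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
  \noindent\textbf{\thelemma\ #1}\ }
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}\ }

\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\hc}{\mathbin{\#}}
\newcommand{\cel}[1]{\mathsf{#1}}
\newcommand{\ord}[1]{\mathbf{#1}}
\newcommand{\val}[1]{\lvert #1\rvert}
\newcommand{\Lb}{\overline{\mathsf{L}}}
\newcommand{\Rb}{\overline{\mathsf{R}}}

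\title{Weak units from labelled intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Joyal and Kock showed that weakening only the unit of a strict monoidal
  $2$-category is enough to produce all braided monoidal categories. We give
  a short algebraic proof. The arrows of our $2$-category are increasing
  bijections of intervals with finitely many points labelled by objects of
  the given category. Every operation is given by a formula, and all the
  coherence needed comes from two one-line consequences of the hexagon
  axioms. For a braided categorical group, the construction can be made to
  yield a $2$-groupoid with strict inverses.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\topic{Weak units and braidings.}
In a strict monoidal $2$-category, the Eckmann--Hilton argument makes the
endomorphisms of the unit commute on the nose. This is why strict
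$3$-groupoids miss some homotopy $3$-types. Simpson~\cite{Simpson}
conjectured that, in every dimension, the loss can be repaired by weakening
the identities alone. The first test is whether a weak unit $I$ allows
$\End(I)$ to be an arbitrary braided monoidal category when everything else
is strict. That it does is a theorem of Joyal and Kock, announced
in~\cite[Theorem~7.8]{Kock} and proved in~\cite{JK}. This paper gives a
simpler proof.

\topic{Train tracks.}
In~\cite{JK} the arrows are freely generated by the objects of the given
braided category $\B$, an arrow $I\ot I\to I$, and an arrow $I\to I\ot I$.
They are thus deformation classes of plane diagrams, called train track
diagrams. The $2$-cells are to be morphisms of $\B$ between the products of
the labels of two diagrams. The difficulty is that the labels lie in a plane
and move under deformation, so one has to compare all the ways of multiplying
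them. This is done by proving that each deformation class is a contractible
space, passing to the fundamental groupoid of a labelled configuration space,
identifying that with a free braided monoidal category, and transporting
cliques along the resulting functors.

We know of no other proof of the theorem. Cheng and Corner~\cite{CC} use
configuration spaces and cliques in the same way for a different kind of
semi-strictness. Henry~\cite{Henry} and Chanavat and
Hadzihasanovic~\cite{CH} prove forms of Simpson's conjecture in all
dimensions, but there only a restricted class of composites is strict.

\topic{Labelled intervals.}
We put the labels on a line, where they have an order from the start. The
unit $I$ is a half-open interval, and the tensor product lays intervals end
to end. An arrow is an increasing bijection with labels at finitely many
points, and composition multiplies labels point by point. The interchange law
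for arrows then holds strictly, since labels at different points never meet.
Nothing has to be adjoined to make $I$ a weak unit, since $I\ot I$ is already
isomorphic to $I$ as an ordered set. The braiding of $\B$ enters the
construction at one place, where the labels of two composable arrows are
shuffled together.

Apart from Mac~Lane's strictification of monoidal categories, the proof
relies on no earlier result. In particular it uses no topology, no braid
groups, and no coherence theorem for braidings.

\topic{Borrowed ideas.}
The plan of taking powers of $I$ as objects and pulling back the $2$-cells
from $\B$ is that of~\cite{JK}. Concatenation of intervals of positive length
comes from Moore paths, as in~\cite[\S8]{Kock}. That a braiding makes the
tensor product a monoidal functor is due to Joyal and
Street~\cite[\S5]{JS}; we check the form of it that we need. Finitely
supported families of objects, with morphisms taken between their ordered
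products, are used in the symmetric case by Schwede~\cite[\S11]{Schwede}, in
a construction related to the rectification of Schlichtkrull and
Solberg~\cite{SS}. What is added here is the observation that such families,
twisted by increasing bijections of intervals, can replace the train tracks.

\subsection*{Organisation of the paper}

Section~1 recalls the definitions and states the theorem. Section~2
constructs the $2$-category, and Section~3 finishes the proof by computing
the braiding. Section~4 checks that the unit is also one in each of the two
senses considered in~\cite[\S6]{Kock}, and deduces the corollary on homotopy
$3$-types.

\section{Weak units and their braidings}

\para{Semi-monoidal $2$-categories.}
A \emph{semi-monoidal $2$-category} is a strict $2$-category $\CC$ with a
strictly associative strict $2$-functor $\ot:\CC\times\CC\to\CC$. Composition
of arrows and horizontal composition of $2$-cells are written $\hc$, from
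left to right. Vertical composition, and composition in ordinary categories,
are written $\circ$, from right to left. The name of an object or arrow also
denotes its identity.

\para{Weak units.}\label{unit}
Following~\cite[1.2]{JK}, a \emph{weak unit} is an object $I$ with an
equivalence $\alpha:I\ot I\to I$, such that $I\ot-$ and $-\ot I$ are
biequivalences. This means that they are equivalences on hom categories and
reach every object up to equivalence. For other formulations
see~\ref{fair} and~\ref{GPS}.

\para{The braiding.}\label{braiding}
The category $\End(I)$ is strict monoidal under $\hc$. Its braiding is drawn
in~\cite[\S7]{Kock} and defined in~\cite[\S1]{JK}, as follows. A weak unit
has a canonical invertible $2$-cell
$\cel A:I\ot\alpha\Rightarrow\alpha\ot I$. (Our computation will be valid for
any invertible $2$-cell of this shape, so the construction of $\cel A$ is not
needed.) For $f:I\to I$, define
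\[
  \cel L_f:(I\ot f)\hc\alpha\Rightarrow\alpha\hc f,
  \qquad
  \cel R_f:(f\ot I)\hc\alpha\Rightarrow\alpha\hc f
\]
as the unique $2$-cells with
\begin{equation}\label{LR}
\begin{aligned}
  I\ot\cel L_f&=\bigl(\cel A^{-1}\hc(I\ot f)\bigr)\circ
                \bigl((I\ot I\ot f)\hc\cel A\bigr),\\
  \cel R_f\ot I&=\bigl(\cel A\hc(f\ot I)\bigr)\circ
                \bigl((f\ot I\ot I)\hc\cel A^{-1}\bigr).
\end{aligned}
\end{equation}
Take any right adjoint $\beta$ of $\alpha$, with counit
$\cel E:\beta\hc\alpha\Rightarrow I$. The mate
$\Lb_f:\beta\hc(I\ot f)\Rightarrow f\hc\beta$ is determined by
\begin{equation}\label{mate}
  (f\hc\cel E)\circ(\Lb_f\hc\alpha)=(\cel E\hc f)\circ(\beta\hc\cel L_f),
\end{equation}
and likewise $\Rb_f:\beta\hc(f\ot I)\Rightarrow f\hc\beta$. All these cells
are invertible. The braiding $\cel T_{f,g}$ is the composite
\begin{equation}\label{T}
\begin{aligned}
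  f\hc g
  &\xrightarrow{\;f\hc\cel E^{-1}\hc g\;} f\hc\beta\hc\alpha\hc g
   \xrightarrow{\;\Lb_f^{-1}\hc\cel R_g^{-1}\;}
   \beta\hc(I\ot f)\hc(g\ot I)\hc\alpha\\
  &=\beta\hc(g\ot I)\hc(I\ot f)\hc\alpha
   \xrightarrow{\;\Rb_g\hc\cel L_f\;} g\hc\beta\hc\alpha\hc f
   \xrightarrow{\;g\hc\cel E\hc f\;} g\hc f .
\end{aligned}
\end{equation}
It satisfies the braiding axioms for every weak unit~\cite[1.3]{JK}. We do
not use this fact: for our unit it will follow from the computation.

\begin{theorem}[Joyal--Kock]\label{main}
  For every braided monoidal category $\B$ there are a semi-monoidal
  $2$-category $\CC$, a weak unit $(I,\alpha)$ in $\CC$, and an equivalence
  of braided monoidal categories $(\End(I),\hc,\cel T)\simeq\B$.
\end{theorem}

The proof occupies the next two sections.

\section{The $2$-category of labelled intervals}

\para{The braided category.}
Every monoidal category is monoidally equivalent to a strict
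one~\cite[XI.3]{MacLane}, and a braiding can be carried along such an
equivalence. So we assume that $\B$ is strict. We write its tensor product as
juxtaposition, its unit as $1$, and its braiding as $c_{a,b}:ab\to ba$. The
hexagon axioms are
\begin{equation}\label{hex}
  c_{ab,d}=(c_{a,d}\,b)\circ(a\,c_{b,d}),\qquad
  c_{a,bd}=(b\,c_{a,d})\circ(c_{a,b}\,d).
\end{equation}
They make the isomorphisms $c_{1,a}$ and $c_{a,1}$ idempotent, so
$c_{1,a}=\id=c_{a,1}$.

\para{Objects and arrows.}\label{arrows}
The objects of $\CC$ are the real intervals $\ord n=[0,n)$, for integers
$n\geq1$. An arrow $f=(\varphi,x):\ord m\to\ord n$ consists of an increasing
bijection $\varphi:\ord m\to\ord n$ and a \emph{labelling}: a function
$x:\ord m\to\operatorname{Ob}\B$ with $x(t)=1$ for all but finitely many $t$.
The arrow is \emph{blank} if $x(t)=1$ for all $t$. Composition is that of a
wreath product:
\[
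  (\varphi,x)\hc(\psi,y)=\bigl(\psi\varphi,\ t\mapsto x(t)\,y(\varphi t)\bigr).
\]
It is associative and unital because $\operatorname{Ob}\B$ is a monoid. The
identities are blank, and blank arrows are invertible.

The tensor product $\ord m\ot\ord m'$ is $[0,m+m')$, regarded as $\ord m$
followed by a translate of $\ord m'$. The arrow $f\ot f'$ has the bijection
and labels of $f$ on the first piece, and those of $f'$ on the second. This
operation is strictly associative and preserves identities. Since composition
treats the two pieces separately,
\[
  (f\ot f')\hc(g\ot g')=(f\hc g)\ot(f'\hc g').
\]

The \emph{value} of $f=(\varphi,x)$ is the object
\[
  \val f=x(t_1)\cdots x(t_k)
\]
of $\B$, where $t_1<\dots<t_k$ are any points outside which $x$ equals $1$.
Clearly $\val{f\ot f'}=\val f\val{f'}$. Blank arrows have value $1$, and
composing with one does not change the value of an arrow. In general
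$\val{f\hc g}$ differs from $\val f\val g$ by a shuffle of the factors.

\begin{lemma}\label{shuffle}
  There are isomorphisms $s_{f,g}:\val f\val g\to\val{f\hc g}$ in $\B$, one
  for each composable pair of arrows, such that
  \begin{gather}
    s_{f\hc g,h}\circ\bigl(s_{f,g}\,\val h\bigr)
      =s_{f,g\hc h}\circ\bigl(\val f\,s_{g,h}\bigr),\tag{S1}\label{S1}\\
    s_{f,g}=\id\quad\text{if $f$ or $g$ is blank},\tag{S2}\label{S2}\\
    s_{f\ot f',g\ot g'}=(s_{f,g}\,s_{f',g'})\circ
      \bigl(\val f\,c_{\val{f'},\val g}\,\val{g'}\bigr).\tag{S3}\label{S3}
  \end{gather}
\end{lemma}

\begin{proof}
  Let $\MM$ be the category of strict monoidal categories and normal monoidal
  functors. Such a functor $F$ has $F1=1$ and an invertible natural
  constraint $F_{a,b}:Fa\,Fb\to F(ab)$, which satisfies the usual
  associativity axiom and is the identity if $a$ or $b$ is $1$. The
  constraint of a composite $GF$ is $G(F_{a,b})\circ G_{Fa,Fb}$.

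  Give the tensor product $\mu:\B\times\B\to\B$ the constraint
  \[
    \mu_{(a,a'),(b,b')}=a\,c_{a',b}\,b':aa'bb'\longrightarrow aba'b'.
  \]
  We claim that $(\B,\mu,1)$ is a monoid in $(\MM,\times)$. Normality of
  $\mu$ and the unit laws hold because $c_{1,a}=\id=c_{a,1}$. Two equations
  remain. The first is the associativity axiom for the constraint, at
  $(a,a'),(b,b'),(d,d')$. The second says that $\mu(\mu\times\id)$ and
  $\mu(\id\times\mu)$ have the same constraint at $(a,a',a''),(b,b',b'')$.
  Omitting the two outer factors, which do not move, they read
  \begin{align*}
    (b\,c_{a'b',d})\circ(c_{a',b}\,b'd)
      &=(c_{a',bd}\,b')\circ(a'b\,c_{b',d}),\\
    (c_{a',b}\,b'a'')\circ(a'\,c_{a'',bb'})
      &=(ba'\,c_{a'',b'})\circ(c_{a'a'',b}\,b').
  \end{align*}
  By~\eqref{hex}, both sides of the first equal
  $(b\,c_{a',d}\,b')\circ(c_{a',b}\,c_{b',d})$, and both sides of the second
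  equal $(c_{a',b}\,c_{a'',b'})\circ(a'\,c_{a'',b}\,b')$. This proves the
  claim.

  Like any monoid, $\B$ therefore has iterated multiplications
  $\mu_k:\B^k\to\B$ in $\MM$, for $k\geq0$. They satisfy
  $\mu_{k+l}=\mu(\mu_k\times\mu_l)$, and putting $1$ in any argument of
  $\mu_{k+1}$ gives $\mu_k$.

  Given composable $f=(\varphi,x)$ and $g=(\psi,y)$, choose points
  $t_1<\dots<t_k$ outside which $x$ and $y\varphi$ both equal $1$. Let
  $s_{f,g}$ be the constraint of $\mu_k$ at the two tuples $(x(t_i))_i$ and
  $(y(\varphi t_i))_i$. Its target is $\val{f\hc g}$, and its source is
  $\val f\val g$ because $\varphi$ is an increasing bijection. By the unit
  law, choosing more points does not change it, so it is well defined.

  For~\eqref{S1}, choose $k$ points in the source of $f$ accounting for the
  labels of all three arrows, and use their images under $\varphi$ to compute
  $s_{g,h}$. Then~\eqref{S1} is the associativity axiom for $\mu_k$.
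  Equation~\eqref{S2} is normality of $\mu_k$, and~\eqref{S3} is the
  equation $\mu_{k+l}=\mu(\mu_k\times\mu_l)$ read on constraints.
\end{proof}

\para{The $2$-cells.}
For parallel arrows $f$ and $\tilde f$, a $2$-cell
$\cel U:f\Rightarrow\tilde f$ is by definition a morphism
$\val{\cel U}:\val f\to\val{\tilde f}$ of $\B$, called its \emph{value}.
Vertical composition is composition in $\B$. Given also
$\cel U':f'\Rightarrow\tilde f'$ and $\cel V:g\Rightarrow\tilde g$, with
$f\hc g$ defined, put
\begin{equation}\label{cells}
  \val{\cel U\ot\cel U'}=\val{\cel U}\val{\cel U'},\qquad
  \val{\cel U\hc\cel V}
  =s_{\tilde f,\tilde g}\circ\bigl(\val{\cel U}\val{\cel V}\bigr)\circ
   s_{f,g}^{-1}.
\end{equation}

\begin{prop}\label{C}
  $\CC$ is a semi-monoidal $2$-category, and each value functor
  $\CC(\ord m,\ord n)\to\B$ is an equivalence of categories.
\end{prop}

\begin{proof}
  Both operations in~\eqref{cells} preserve vertical composites and identity
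  $2$-cells, and $\ot$ is associative, because the tensor product of $\B$ is
  an associative functor. The values of $(\cel U\hc\cel V)\hc\cel W$ and
  $\cel U\hc(\cel V\hc\cel W)$ are the conjugates of
  $\val{\cel U}\val{\cel V}\val{\cel W}$ by the two sides of~\eqref{S1},
  taken at the sources and at the targets. So $\hc$ is associative. It is
  unital by~\eqref{S2}. Finally, \eqref{S3} and naturality of $c$ give
  \begin{align*}
    \val{(\cel U\ot\cel U')\hc(\cel V\ot\cel V')}
    &=s_{\tilde f\ot\tilde f',\tilde g\ot\tilde g'}\circ
      \bigl(\val{\cel U}\val{\cel U'}\val{\cel V}\val{\cel V'}\bigr)\circ
      s_{f\ot f',g\ot g'}^{-1}\\
    &=(s_{\tilde f,\tilde g}\,s_{\tilde f',\tilde g'})\circ
      \bigl(\val{\cel U}\val{\cel V}\val{\cel U'}\val{\cel V'}\bigr)\circ
      (s_{f,g}\,s_{f',g'})^{-1}\\
    &=\val{(\cel U\hc\cel V)\ot(\cel U'\hc\cel V')},
  \end{align*}
  so $\ot$ is a strict $2$-functor.

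  The value functor is fully faithful by definition. It is surjective on
  objects: to obtain $b$, take the linear bijection $\ord m\to\ord n$ with
  the single label $b$ at $0$.
\end{proof}

\section{The unit interval as weak unit}

\para{The unit.}
Put $I=[0,1)$, and let $\alpha:I\ot I\to I$ be the blank arrow $t\mapsto t/2$.
It is invertible. The $2$-functors $I\ot-$ and $-\ot I$ preserve values, so
by Proposition~\ref{C} they are equivalences on hom categories. They are
biequivalences because any two objects are isomorphic, by a blank arrow.
Hence $(I,\alpha)$ is a weak unit.

\para{Blank arrows.}
Let $u$ be blank. By~\eqref{cells} and~\eqref{S2},
\begin{equation}\label{whisker}
  \val{u\hc\cel U}=\val{\cel U},\qquad \val{\cel U\hc u}=\val{\cel U}.
\end{equation}
Putting $u$ in each of the three places of~\eqref{S1} gives
\begin{equation}\label{slide}
  s_{u\hc f,g}=s_{f,g},\qquad s_{f\hc u,g}=s_{f,u\hc g},\qquad
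  s_{f,g\hc u}=s_{f,g}.
\end{equation}

\para{Computation of the braiding.}\label{compute}
The source and target of $\cel A$ are blank, so $z=\val{\cel A}$ is an
automorphism of $1$. Naturality of $c_{1,\val f}=\id$ shows that
$z\,\val f=\val f\,z$. Taking values in~\eqref{LR} and using~\eqref{S2}, we
find
\[
  \val{\cel L_f}=\bigl(z^{-1}\val f\bigr)\circ\bigl(\val f\,z\bigr)=\id,
  \qquad
  \val{\cel R_f}=\bigl(z\,\val f\bigr)\circ\bigl(\val f\,z^{-1}\bigr)=\id .
\]
Take $\beta=\alpha^{-1}$, with $\cel E$ the identity. By~\eqref{mate}
and~\eqref{whisker}, the values of $\Lb_f$ and $\Rb_f$ are identities too.
The first and last cells in~\eqref{T} are identities, and by~\eqref{cells}
and~\eqref{slide} the other two have values
\begin{align*}
  \val{\Lb_f^{-1}\hc\cel R_g^{-1}}
   &=s_{\beta\hc(I\ot f),\,(g\ot I)\hc\alpha}\circ
     s_{f\hc\beta,\,\alpha\hc g}^{-1}
    =s_{I\ot f,\,g\ot I}\circ s_{f,g}^{-1},\\
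  \val{\Rb_g\hc\cel L_f}
   &=s_{g\hc\beta,\,\alpha\hc f}\circ
     s_{\beta\hc(g\ot I),\,(I\ot f)\hc\alpha}^{-1}
    =s_{g,f}\circ s_{g\ot I,\,I\ot f}^{-1}.
\end{align*}
By~\eqref{S2} and~\eqref{S3},
\[
  s_{I\ot f,\,g\ot I}=c_{\val f,\val g},\qquad s_{g\ot I,\,I\ot f}=\id .
\]
(In the first case the labels of $f$ must cross those of $g$, and in the
second the labels are already in order.) Therefore
\begin{equation}\label{braided}
  \val{\cel T_{f,g}}\circ s_{f,g}=s_{g,f}\circ c_{\val f,\val g}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
  The value functor $\End(I)\to\B$ is an equivalence by Proposition~\ref{C}.
  The isomorphisms $s_{f,g}$ are natural by~\eqref{cells}, and make it strong
  monoidal by~\eqref{S1} and~\eqref{S2}. Equation~\eqref{braided} says that
  $\cel T$ is the transport of $c$ along this monoidal equivalence. So
  $\cel T$ is a braiding and the equivalence is braided.
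\end{proof}

\section{Fair monoids, tricategories, and homotopy $3$-types}

In~\cite[\S6]{Kock} weak units are described in two further ways. General
comparisons are given there and in~\cite{JKcoh}, but for $\CC$ both
structures can simply be written down.

\para{The fair monoid.}\label{fair}
A \emph{fair monoid} in $2$-categories~\cite[6.2]{Kock} is a strict
semi-monoidal $2$-functor $\UU\to\CC$, with $\UU$ biequivalent to a point,
such that the multiplications $\UU\times\CC\to\CC\leftarrow\CC\times\UU$ are
biequivalences. Let $\UU\subset\CC$ consist of all objects, the blank arrows,
and the $2$-cells between them of value $\id_1$. It is closed under $\circ$
and $\ot$, and under $\hc$ by~\eqref{S2}. It has an arrow between any two
objects and exactly one $2$-cell between any two parallel arrows, so it is
biequivalent to a point. On hom categories, either multiplication followed by
the value functor equals the projection to $\CC$ followed by the value
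functor. So the multiplications are equivalences on hom categories, and they
are biequivalences since all objects are isomorphic.

\para{Left and right constraints.}\label{GPS}
A unit in the sense of Gordon, Power and Street (\cite{GPS},
\cite[6.1]{Kock}) comes with pseudonatural equivalences
$\lambda_X:I\ot X\to X$ and $\rho_X:X\ot I\to X$. Take the blank linear
bijections. For $f:X\to Y$ let the naturality cell
$\lambda_f:(I\ot f)\hc\lambda_Y\Rightarrow\lambda_X\hc f$ have value
$\id_{\val f}$. It is natural in $f$ by~\eqref{whisker}, and is an identity
when $f$ is. For $g:Y\to Z$, the pasting
$(\lambda_f\hc g)\circ((I\ot f)\hc\lambda_g)$ has value
\[
  s_{\lambda_X\hc f,\,g}\circ s_{(I\ot f)\hc\lambda_Y,\,g}^{-1}\circ
  s_{I\ot f,\,\lambda_Y\hc g}\circ s_{I\ot f,\,(I\ot g)\hc\lambda_Z}^{-1}
  =s_{f,g}\circ s_{I\ot f,\,I\ot g}^{-1}=\id
\]
by~\eqref{slide} and~\eqref{S3}, so it equals $\lambda_{f\hc g}$. Thus
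$\lambda$ is pseudonatural, and $\rho$ is treated in the same way.

The remaining data are invertible modifications between blank arrows, such as
$\cel K:\rho_X\ot Y\Rightarrow X\ot\lambda_Y$. Take their components in
$\UU$. By~\eqref{S2}, a cell of $\UU$ whiskered with any arrow has an
identity as value, so both sides of each modification axiom have an identity
as value. The coherence axioms equate parallel $2$-cells of $\UU$, and
therefore hold. We have $\lambda_I=\rho_I=\alpha$, and by~\ref{compute} also
$\lambda_f=\cel L_f$ and $\rho_f=\cel R_f$ for $f:I\to I$. So these
constraints give the same braiding $\cel T$.

\para{Homotopy $3$-types.}
A \emph{categorical group} is a monoidal groupoid in which each object has a
tensor inverse up to isomorphism. Braided categorical groups are the
classical algebraic models of connected, simply connected $3$-types. As
in~\cite[Corollary~7.9]{Kock} and~\cite{JK}, a semi-monoidal $2$-groupoid all
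of whose objects are equivalent to a weak unit $I$ is said to \emph{model}
the $3$-type corresponding to $\End(I)$.

\begin{cor}
  Each connected, simply connected homotopy $3$-type is modelled by a
  semi-monoidal $2$-category with a weak unit $I$, in which all arrows and
  $2$-cells are strictly invertible and all objects are isomorphic to $I$
  (hence invertible for the tensor product).
\end{cor}

\begin{proof}
  Let $\B$ be a braided categorical group corresponding to the $3$-type.
  Every categorical group is monoidally equivalent to a strict one whose
  objects form a group~\cite[\S8.3]{BL}, so we may take $\B$ of this form.
  The $2$-cells of $\CC$ are invertible because $\B$ is a groupoid, and the
  arrow $(\varphi,x)$ has inverse
  $(\varphi^{-1},\,t\mapsto x(\varphi^{-1}t)^{-1})$. The rest was shown in
  Section~3.
\end{proof}

In the model of~\cite{JK} the arrows are freely generated, so the
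non-identity arrows are invertible only up to a $2$-cell.

\end{document}
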